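# Second-order BSDEs with jumps: nonlinear jump generators, minimality and aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the well-posedness theorems of Possamaï, Rodrigues and Saplaouras for semimartingale second-order BSDEs (2BSDEs). Their hypotheses force the generator to be affine in the jump integrand. We remove this restriction. We also show that the classical minimality condition characterises the solution without any of the additional assumptions of their intrinsic theorem. Finally, we settle their aggregation question: the jump integrands need not have a version independent of the measure. For a class of models containing all nonlinear Lévy processes, a single integrand does exist once the increasing process may jump with the state.

## 1. Previous results and what is new

For continuous processes, 2BSDEs were solved by Soner, Touzi and Zhang [4, 5] and, for measurable data, by Possamaï, Tan and Zhou [6]. Kazi-Tani, Possamaï and Zhou [7] treated a Brownian–Poisson setting. They assumed uniformly continuous data, martingale representation, the Blumenthal law, and jump slopes bounded away from $-1$. Denis, Matoussi and Zhou [8] adapted [6] to that setting.

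The most general results are those of Possamaï, Rodrigues and Saplaouras [1, 2].

* **Extrinsic well-posedness** [1, Theorem 3.5] needs Assumption 3.1 of [1]. Part (ii) of that assumption bounds integrals of the Lipschitz coefficients under each law. Part (iv) asks for one slope $\rho^\dagger$ with $f(U)-f(U')\ge\langle\rho^\dagger,U-U'\rangle$ for all $U,U'$. Exchanging $U$ and $U'$ gives equality, so $f$ must be affine in the jump integrand.
* **Intrinsic well-posedness** [1, Theorem 3.10] needs five more hypotheses: quasi-left-continuity, stability under pasting in the right-continuous filtration, jump slopes in a fixed interval $(-1+\delta,\Theta]$, a bound on the integrated Lipschitz coefficients that is uniform over all laws, and a finite horizon. Its minimality condition contains a discount factor built from auxiliary BSDEs.
* **Aggregation** of the jump integrands is left open in [1]. The authors doubt that it holds, but give no counterexample.

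Theorem 1 below replaces Assumption 3.1 of [1] by a plain comparison condition and removes all five further hypotheses. It also allows the undiscounted minimality condition of [4]. Theorems 2 and 3 concern aggregation.

The proof of Theorem 1 has three new ingredients. A monotone approximation replaces crossing inequalities. Pasting in the right-continuous filtration is shown to be automatic, up to arbitrarily small errors in total variation. Global moment bounds on Girsanov densities are replaced by a contraction argument at exit times.

## 2. Setting and results

We use the setting of [1, Section 2]. Let $\Omega$ be the space of càdlàg $\mathbb R^d$-valued paths starting at $0$. Let $X$ be the canonical process, $\mu$ its jump measure, and $\mathbb F=(\mathcal F_t)$ its raw filtration. Let $C$ be predictable, right-continuous and nondecreasing, with $C_0=0$.

For each $(s,\omega)$ we are given a set $\mathfrak P(s,\omega)$, depending only on $\omega_{\cdot\wedge s}$. It consists of semimartingale laws whose characteristics are absolutely continuous with respect to the shifted $C$. Put $\mathfrak P=\mathfrak P(0,\omega)\neq\emptyset$. Under $P\in\mathfrak P$ the differential characteristics are $(b^P,a,\kappa^P)$. We write $\nu^P=\kappa^P dC$ and $\tilde\mu=\mu-\nu^P$.

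Let $\mathfrak P_t(P)$ and $\mathfrak P_{t+}(P)$ be the sets of laws in $\mathfrak P$ that agree with $P$ on $\mathcal F_t$ and on $\mathcal F_{t+}$. Let $\mathbb G$ be the universal completion of $\mathbb F$, augmented by the $\mathfrak P$-polar sets. Laws in $\mathfrak P$ that agree on $\mathcal F_{t+}$ agree on $\mathcal G_{t+}$ [1, Lemma 3.3]. Under a fixed $P$ we use the usual augmentation of $\mathbb F$, and $\mathbb E^P_\sigma$ denotes conditional expectation at $\sigma$ in that filtration. The nonnegative dyadic numbers are denoted by $\mathbb D$.

### Assumptions

**(A1)** ([1, Assumption 2.2].) Each $\mathfrak P(s,\cdot)$ has an analytic graph. The family is stable under conditioning, and under pasting with measurable kernels, at deterministic times.

**(A2)** ([1, Assumption 2.4].) $T\le\infty$ is an $\mathbb F$-stopping time and $\xi$ is $\mathcal F_T$-measurable. The generator is
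$$f^P_t(y,\mathrm y,z,u)=f(t,\omega,y,\mathrm y,z,u,b^P_t,a_t,\kappa^P_t),$$
taken to be zero after $T$. The data satisfy the measurability and integrability conditions (iii)–(iv) of that assumption, and
$$|\delta f|^2\le r|\delta y|^2+\mathrm r|\delta\mathrm y|^2+\theta^X\delta z^\top a\,\delta z+\theta^\mu\|\delta u\|^2 .$$
Here the coefficients are predictable and $\|U\|^2dC=d\langle U*\tilde\mu\rangle$. Put $\alpha^2=\max\{\sqrt r,\sqrt{\mathrm r},\theta^X,\theta^\mu\}>0$ and $A=\int_0^{\cdot\wedge T}\alpha^2dC$. We require $\Delta A\le\Phi<1$ and $\mathsf M(\hat\beta)<1$, where the decreasing function $\mathsf M=M_1^\Phi$ of [1] can be written as
$$\mathsf M(\beta)=\frac{4q^2}{\beta^2}+\frac1\beta+\max\Big\{1,\frac{q^2}\beta\Big\}\frac{5+4q+(1+q)^2}{\beta},\qquad q=\sqrt{1+\beta\Phi}.$$

Fix $\beta<\hat\beta$ with $\mathsf M(\beta)<1$. Define the weights $e=\mathcal E(\beta A)$ and $\hat e=\mathcal E(\hat\beta A)$, and put $g^{P,0}=\alpha^{-2}f^P(0,0,0,0)$. The letter $c$ denotes constants depending only on $\beta,\hat\beta,\Phi$.

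**(A3)** As in [1, Theorem 3.5], $A_\infty<\infty$ quasi-surely, and
$$\phi:=\sup_{P\in\mathfrak P}\mathbb E^P\Big[\sup_{s\in\mathbb D}\operatorname*{ess\,sup}_{Q\in\mathfrak P_s(P)}\mathbb E^Q\Big[\hat e_\infty\xi^2+\int_s^\infty\hat e\,(g^{Q,0})^2dA\,\Big|\,\mathcal F_s\Big]\Big]<\infty .$$

**(A4)** For each $P\in\mathfrak P$ and all $Y,Z,U,U'$ in the $\hat e$-weighted solution spaces, there is a square-integrable martingale $L^\mu=\rho*\tilde\mu$ with $\Delta L^\mu\ge-1$, $d\langle L^\mu\rangle\le dA$ and
$$\big(f^P(Y,Y_-,Z,U)-f^P(Y,Y_-,Z,U')\big)\,dC\ \ge\ d\langle L^\mu,(U-U')*\tilde\mu\rangle .$$

Condition (A4) is a weakening of part (iii) of [1, Assumption 3.1]. The slope $\rho$ may depend on the arguments. For example, suppose $C$ is continuous and $\int(1\wedge|x|^2)\,d\kappa^P$ is bounded. Then (A4) holds for the nonlinear intensity-control Hamiltonian $f^P(u)=\int(1\wedge|x|)\,|u(x)|\,\kappa^P(dx)$, with $\rho=(1\wedge|x|)\operatorname{sgn}U'$.

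Condition (A4) extends to all square-integrable arguments, with $L^\mu$ locally square-integrable. To see this, apply it to the arguments multiplied by $1_{\{A<n\}}$, and use the resulting $\rho$ on the predictable set $\{n-1\le A<n\}$.

### Solutions

Time runs over $[0,\infty]$, and $\int_\sigma^\tau$ means $\int_{(\sigma,\tau]}$. Martingales and $A$ are continuous at $\infty$. The processes $Y$ and $K$ below may jump there.

Under $P$, a square-integrable martingale $M$ with $M_0=0$ has the orthogonal decomposition $M=Z\cdot X^c+U*\tilde\mu+N$. Put $g^P(Y,M)=\alpha^{-2}f^P(Y,Y_-,Z,U)$. We consider càdlàg adapted triples with $K$ predictable and nondecreasing, $K_0=0$, and
$$dY=-g^P(Y,M)\,dA+dM-dK,\qquad \mathbb E^P\Big[\sup eY^2+\int_0^\infty e\,d\langle M\rangle+K_\infty^2\Big]<\infty. \tag{1}$$
A *$P$-supersolution* is such a triple that is constant after $T$ and has $Y_T=\xi$. The one with $K=0$ is the BSDE solution, whose first component we denote by $\mathcal Y^P$.

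A *candidate* is a tuple $(Y,Z,(U^P,N^P,K^P)_{P\in\mathfrak P})$ that gives a $P$-supersolution for every $P$. We require that $Y$ be càdlàg and $\mathbb G_+$-adapted, that $Z$ be $\mathbb G$-predictable, and that $\sup_P\mathbb E^P[\sup eY^2]<\infty$.

The *extrinsic* and *minimality* conditions are, for all $t<\infty$ and $P\in\mathfrak P$,
$$Y_t=\operatorname*{ess\,sup}_{Q\in\mathfrak P_{t+}(P)}\mathcal Y^Q_t\quad P\text{-a.s.},\tag{E}$$
$$\operatorname*{ess\,inf}_{Q\in\mathfrak P_{t+}(P)}\mathbb E^Q_t\Big[\int_t^\infty w^{t,Q}_s\,dK^Q_s\Big]=0\quad P\text{-a.s.}\tag{M}$$
Here $w$ is any family of measurable weights with
$$\mathcal E(-A)_{s-}/\mathcal E(-A)_t\ \le\ w_s^{t,Q}\ \le\ \mathcal E(A)_{s-}/\mathcal E(A)_t .$$
The choice $w=1$ gives the classical condition of [4]. The discount factor in condition (2B3\*) of [1] is another admissible choice.

### Results

**Theorem 1.** *Assume (A1)–(A4).*

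*(a) There is exactly one candidate $(\hat Y,\hat Z,(\hat U^P,\hat N^P,\hat K^P)_P)$ satisfying (E). Moreover $\sup_P\mathbb E^P[\sup\hat e\hat Y^2]\le c\phi$.*

*(b) For every admissible $w$, a candidate satisfies (M) if and only if it satisfies (E).*

Uniqueness is understood as in [1], up to null sets and null seminorms under each $P$. Let $\widetilde{\mathcal P}$ be the raw predictable $\sigma$-field on $\Omega\times[0,\infty)\times\mathbb R^d$, and $\widetilde{\mathcal P}^*$ its universal completion.

**Theorem 2.** *There are data satisfying (A1)–(A4) and the hypotheses of [1, Theorem 3.5] for which the integrands $\hat U^P$ have no common version. This holds both among $\mathbb G$-predictable and among $\widetilde{\mathcal P}^*$-measurable functions. One can take $f=0$, $\xi=1_{\{X_1\le1\}}$, and a Poisson process with uncertain drift.*

**Theorem 3.** *Assume (A1)–(A4). Assume also that $C$ is continuous and that (A1) holds at finite $\mathbb F$-stopping times, as in [9, Assumption 2.1]. Then there is a single $\widetilde{\mathcal P}^*$-measurable function $U$ with the following properties.*

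*(a) For each $P$, we have $U^2*\nu^P_\infty<\infty$ a.s., and there is an adapted càdlàg nondecreasing $\bar K^P$ with*
$$d\hat Y=-f^P(\hat Y,\hat Y_-,\hat Z,U)\,dC+\hat Z\,dX^c+d(U*\tilde\mu)+d\hat N^P-d\bar K^P. \tag{2}$$

*(b) Suppose a $\widetilde{\mathcal P}^*$-measurable $U'$ satisfies (2) under every $P$, with some square-integrable orthogonal martingales and adapted nondecreasing processes. Then $U'\ge U$, $P\otimes\nu^P$-a.e., for every $P$.*

*(c) The $\hat U^P$ have a common $\widetilde{\mathcal P}^*$-measurable version if and only if*
$$\mathbb E^P[\hat Y_\tau|\mathcal F_\tau]=\mathbb E^Q[\hat Y_\tau|\mathcal F_\tau]\quad\text{a.s. on }\{\Delta X_\tau\ne0\}$$
*for all finite $\mathbb F$-stopping times $\tau$, all $P$ and all $Q\in\mathfrak P_\tau(P)$. In that case $U$ is such a version.*

The extra hypotheses of Theorem 3 hold for all nonlinear Lévy processes [10, Theorem 2.1]. The condition in (c) holds whenever $\hat Y$ is quasi-surely equal to an $\mathbb F$-optional process. We do not claim global square-integrability of $U$, or a minimality condition for $\bar K^P$.

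## 3. Tools

### Quoted results

We use the following five results. None of them requires Assumption 3.1 of [1].

**(I1) BSDEs** ([3, Theorem 3.7 and Section 5], [2, Appendix D]). Let $s\le\infty$, and let $\eta$ be $\mathcal F_s$-measurable with $\mathbb E^P[\hat e_s\eta^2]<\infty$. Equation (1) on $[0,s]$, with $K=0$ and $Y_s=\eta$, has a unique solution $Y=\mathcal Y^P(s,\eta)$. With $g=g^P(Y,M)$,
$$\mathbb E^P\Big[\sup_{[0,s]}\hat eY^2+\int_0^s\hat e\,g^2dA\Big]\le c\,\mathbb E^P\Big[\hat e_s\eta^2+\int_0^s\hat e\,(g^{P,0})^2dA\Big].$$

**(I2) Reflected BSDEs** ([3, Theorem 3.4], in the form used for [1, Proposition 4.1]). Let $Y$ be càdlàg, adapted and equal to $\xi$ from $T$ on, with $\mathbb E^P[\sup\hat eY^2]<\infty$. There is a triple $(R,M,K)$ with the dynamics in (1) such that $R\ge Y$, $R_\infty=\xi$ and $\int_0^\infty(R_--Y_-)\,dK=0$. The variables $\int e\,g^P(R,M)^2dA$, $\int e\,d\langle M\rangle$ and $K_\infty^2$ are integrable.

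**(I3) The value function** ([2, Theorem 3.1]). For each $s<\infty$ there is an upper semianalytic, $\mathcal F_s$-universally measurable $V_s$ such that, for all $P\in\mathfrak P$,
$$V_s=\operatorname*{ess\,sup}_{Q\in\mathfrak P_s(P)}\mathbb E^Q[\mathcal Y_s^Q|\mathcal F_s]\quad P\text{-a.s.}$$

**(I4) Energy estimate** ([1, Lemma 4.4] for a single law, with the Lipschitz bound). Every $P$-supersolution satisfies
$$\mathbb E^P\int_0^\infty e\,g^P(Y,M)^2dA\le c\,\mathbb E^P\Big[\sup\hat eY^2+\int_0^\infty e\,(g^{P,0})^2dA\Big].$$

**(I5) Aggregation of $Z$** ([11, proof of Theorem 2.4], [1, proof of Proposition 4.1]). Suppose a càdlàg $\mathbb G_+$-adapted process is the first component of a $P$-supersolution for every $P$. Then the integrands $Z^P$ have a common $\mathbb G$-predictable version.

### Locality

**Lemma 4.**

*(a) If $(Y,M,K)$ and $(Y,M',K')$ satisfy (1) on a predictable set, then $dM=dM'$ and $dK=dK'$ on that set.*

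*(b) If $Q\in\mathfrak P_s(P)$, then (1) on $(0,s)$ is the same equation under $P$ and under $Q$.*

*(c) Let $P,P_0,\dots,P_k\in\mathfrak P$, and let $B_0,\dots,B_k\in\mathcal F_s$ be a partition. Let $h_i\ge0$ be bounded and $\mathcal F_s$-measurable, with $h_iP_i=1_{B_i}P$ on $\mathcal F_s$. Then $Q=\sum h_iP_i$ belongs to $\mathfrak P_s(P)$. A solution of (1) under $P_i$ is a solution under $Q$ on $B_i\times(s,\infty]$.*

*Proof.* (a) Restrict all differentials to the given set. Then $\delta M=\int\delta g\,dA+\delta K$, with $(\delta g)^2dA\le d\langle\delta M\rangle$. So $\delta M$ has finite variation, and its jumps are exhausted by predictable times $\tau$. At such a time,
$$\Delta\delta M_\tau=\delta g_\tau\Delta A_\tau-\mathbb E[\delta g_\tau\Delta A_\tau|\mathcal F_{\tau-}].$$
Hence $\mathbb E\langle\delta M\rangle_\infty\le\mathbb E\sum(\delta g\,\Delta A)^2\le\Phi\,\mathbb E\langle\delta M\rangle_\infty$. Thus $\delta M=0$, and then $\delta K=0$.

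(b) The two laws agree on $\mathcal F_{t+}$ for all $t<s$.

(c) Consider the kernel equal to the shifted conditional law $P_i^{s,\omega}$ on $B_i$. Since $1_{B_i}P\ll P_i$ on $\mathcal F_s$, it takes values in $\mathfrak P(s,\omega)$ for $P$-a.e. $\omega$. Pasting it to $P$ gives $Q$, so $Q\in\mathfrak P_s(P)$.

If $M$ is a $P_i$-local martingale, then $1_{B_i}(M-M_{\cdot\wedge s})$ is a $Q$-local martingale. So the characteristics, the orthogonal decompositions and the generators under $Q$ and $P_i$ agree on $B_i\times(s,\infty)$. ∎

In (c), uniqueness for BSDEs gives $\mathcal Y^Q_s=\mathcal Y_s^{P_i}$ on $B_i$. Therefore the family in (I3) is directed upwards.

### Weights and exit times

Put $G=\mathcal E(A)/\mathcal E(-A)$ and $J=1/\mathcal E(8A)$. For a positive process $F$ and $t\ge\sigma$, write $F_{\sigma,t}=F_t/F_\sigma$. We claim that
$$G_{\sigma,t}^2\le J_{\sigma,t}\,e_{\sigma,t}. \tag{3}$$

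Indeed, $\mathsf M(\beta)<1$ gives $\beta>6+4q+(1+q)^2$, that is, $\beta(1-\Phi)>8+6q$. In particular $\beta>14$. Multiply the inequality by $\Phi/(q+1)$ and use $\beta\Phi=q^2-1$. This gives $(q-1)(1-\Phi)\ge6\Phi$, or $q\ge(1+5\Phi)/(1-\Phi)$. By convexity, for $0\le x\le\Phi$,
$$1+\beta x\ \ge\ \frac{(1+5x)^2}{(1-x)^2}\ \ge\ \frac{(1+x)^2(1+8x)}{(1-x)^2}.$$
This compares the jump factors in (3). The continuous parts compare because $\beta\ge4+8$.

**Lemma 5.** *Let $\sigma$ be a stopping time. Let $L$ be a locally square-integrable martingale vanishing on $[0,\sigma]$, with $\Delta L\ge-1$ and $d\langle L\rangle\le2\,dA$. Put $\Lambda=\mathcal E(L)$ and*
$$\vartheta=\inf\{t\ge\sigma:\ \Lambda_t\notin(\tfrac14,4)\ \text{ or }\ A_t-A_\sigma\ge13\}.$$
*Then $\mathbb E_\sigma[\Lambda_\tau^2J_{\sigma,\tau}]\le1$ for all stopping times $\tau\ge\sigma$, and*
$$\mathbb E_\sigma\big[(1\vee\Lambda_\vartheta)^2J_{\sigma,\vartheta}1_{\{\vartheta<\infty\}}\big]\le\tfrac45. \tag{4}$$

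*Proof.* The process $j=J_{\sigma,\cdot}$ is predictable, and $dj=-8j\,dA$. Put $I=\int_\sigma^\cdot j\Lambda_-^2dA$. Integration by parts shows that $j\Lambda^2+6I$ and $j(\Lambda-1)^2-2I$ are local supermartingales after $\sigma$.

The first process is nonnegative. This gives the first claim and $\mathbb E_\sigma I_\infty\le1/6$. Localising the second and using Fatou's lemma gives $\mathbb E_\sigma[j_\vartheta(\Lambda_\vartheta-1)^2]\le1/3$.

On $\{\vartheta<\infty\}$ there are two cases. If $\Lambda_\vartheta\notin(\frac14,4)$, then $(1\vee\Lambda_\vartheta)^2\le\frac{16}9(\Lambda_\vartheta-1)^2$. Otherwise $\Lambda_\vartheta<4$ and $j_\vartheta\le1/(1+8\cdot13)$. So the left side of (4) is at most $\frac{16}{27}+\frac{16}{105}<\frac45$. ∎

### Linearisation

The computation in the next lemma follows [1, 3]. We keep the density inside the expectation, so it may vanish and need not be a true martingale.

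**Lemma 6.** *Let $(Y,M,K)$ and $(Y',M',K')$ satisfy (1) on $(\sigma,\tau]$, and put $D=Y-Y'$. There are $L$ as in Lemma 5 and processes $\Gamma,\gamma$ with*
$$0\le\Gamma\le\Lambda G_{\sigma,\cdot},\qquad\Lambda_-/G_{\sigma,\cdot}\le\gamma\le\Lambda_-G_{\sigma,\cdot},$$
*such that, for all stopping times $\varrho\in[\sigma,\tau]$,*
$$D_\sigma+\mathbb E_\sigma\int_\sigma^\varrho\gamma\,dK'\ \ge\ \mathbb E_\sigma\Big[\Gamma_\varrho D_\varrho+\int_\sigma^\varrho\gamma\,dK\Big]. \tag{5}$$
*On $(\sigma,\vartheta]$ we have $1/c\le\gamma\le c$. If $dK'=0$ on $(\sigma,\tau]$, then*
$$e_\sigma(D_\sigma^-)^2\le\mathbb E_\sigma[e_\tau(D_\tau^-)^2]. \tag{6}$$

*Proof.* All differentials are restricted to $(\sigma,\tau]$. Put $m=M-M'$, $k=K-K'$ and $\delta Z=Z-Z'$. Let $L=\eta\cdot X^c+L^\mu$. Here $L^\mu$ comes from (A4) applied to $(Y',Z',U,U')$, and
$$\eta=-\sqrt{\theta^X}\,1_{[0,T]}\,\delta Z/(\delta Z^\top a\,\delta Z)^{1/2},$$
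with $\eta=0$ where the denominator vanishes.

Put $\lambda=-\operatorname{sgn}D$ and $\hat\lambda=-\operatorname{sgn}D_-$. By (A2) and (A4), there is an adapted nondecreasing $R$ with
$$dD=-(\lambda D+\hat\lambda D_-)\,dA-d\langle L,m\rangle-dR-dk+dm .$$
Let $\Pi=\mathcal E(\int_\sigma^\cdot\lambda\,dA)$ and $H=1/\mathcal E(-\int_\sigma^\cdot\hat\lambda\,dA)$. Then $H$ is predictable and $dH=H\hat\lambda\,dA$. Two integrations by parts [14, I.4.49] give
$$d(\Pi HD)=\Pi_-H\,\big(dm-d\langle L,m\rangle-dR-dk\big).$$

Put $\Gamma=\Lambda\Pi H$ and $\gamma=\Lambda_-\Pi_-H$. These satisfy the stated bounds. Both $[L,m]-\langle L,m\rangle$ and $[L,k+\langle L,m\rangle]$ are local martingales. Therefore
$$\Gamma D+\int_\sigma^\cdot\gamma\,dk+\int_\sigma^\cdot\gamma\,(1+\Delta L)\,dR$$
is a local martingale, with no jump at $\infty$. Its last term is nondecreasing.

By (3), $|\Gamma D|\le\Lambda J_{\sigma,\cdot}^{1/2}\cdot\sup(e^{1/2}|D|)$. The first factor is bounded in $L^2$ over stopping times by Lemma 5, and the second lies in $L^2$. So $\Gamma D$ is of class (D). Localisation and monotone convergence give (5).

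On $(\sigma,\vartheta]$ we have $\Lambda_-\in[\frac14,4]$ and $A-A_\sigma\le14$, which bounds $\gamma$. Finally, (6) follows from (5), Cauchy–Schwarz, (3) and Lemma 5. ∎

Inequality (6) contains both the comparison principle and stability in the terminal value.

## 4. Proof of Theorem 1(a)

Apply (I1) under $Q$ to the data $1_B\xi$ and $1_{B\times(s,\infty)}f^Q$, for $B\in\mathcal F_s$. This bounds $\hat e_s\mathbb E^Q[\mathcal Y_s^Q|\mathcal F_s]^2$ by $c$ times the conditional expectation in (A3). Hence
$$\zeta_0:=\sup_{s\in\mathbb D}\hat e_sV_s^2\quad\text{satisfies}\quad\sup_P\mathbb E^P\zeta_0\le c\phi. \tag{7}$$

Fix $P$, and let $S_t$ be the right side of (E). For each $s<\infty$, choose $Q_k\in\mathfrak P_s(P)$ with
$$\eta_k:=\mathbb E^{Q_k}[\mathcal Y_s^{Q_k}|\mathcal F_s]\uparrow V_s .$$
By (I1), $\mathbb E^P[\hat e_s\eta_k^2]\le c\phi$. So $\mathbb E^P[\hat e_sV_s^2]\le c\phi$, and $\eta_k\to V_s$ in $L^2(\hat e_sP)$. For $t<s$, (I1) and Cauchy–Schwarz also give
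$$\mathbb E^P\eta_k\le\mathbb E^P\mathcal Y_t^{Q_k}+\varepsilon(t,s),\qquad\varepsilon(t,s):=\Big(c\phi\,\mathbb E^P\int_t^s\hat e^{-1}dA\Big)^{1/2}. \tag{8}$$
Since $\int_0^\infty\hat e^{-1}dA\le1/\hat\beta$, we have $\varepsilon(t,s)\to0$ as $s\downarrow t$.

**Step 1: right limits of $V$.** We show that, whenever $s_n\downarrow t$ with $s_n>t$,
$$\liminf_nV_{s_n}=S_t\quad P\text{-a.s.},\qquad\liminf_n\mathbb E^PV_{s_n}\ge\mathbb E^PS_t. \tag{9}$$

Let $Q\in\mathfrak P_{t+}(P)$. By (I3) and Hunt's lemma,
$$V_{s_n}\ge\mathbb E^Q[\mathcal Y^Q_{s_n}|\mathcal F_{s_n}]\to\mathcal Y_t^Q\quad Q\text{-a.s.}$$
The event $\{\liminf V_{s_n}\ge\mathcal Y_t^Q\}$ lies in $\mathcal G_{t+}$, so it has $P$-probability one. Thus $\liminf V_{s_n}\ge S_t$.

The $V_{s_n}$ are bounded in $L^2(P)$, so Fatou's lemma applies and $S_t$ is integrable. By (8), $\mathbb E^PV_{s_n}\le\mathbb E^PS_t+o(1)$. Together these prove (9).

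Taking the $s_n$ dyadic gives $\hat e_tS_t^2\le\zeta_0$ a.s.

**Step 2: supersolutions on grids.** Let $\mathcal T$ be the set of $s\in(0,\infty)$ with $\Delta A_s=0$ and $\Delta X_s=0$, $P$-a.s. Its complement is countable. For $s\in\mathcal T$, the $\sigma$-fields $\mathcal F_s$ and $\mathcal F_{s-}$ agree up to null sets, and $\mathcal Y^{Q_k}_{s-}=\eta_k$.

By Lemma 4(b), $\mathcal Y_t^{Q_k}=\mathcal Y_t^P(s,\eta_k)$ for $t<s$. By (6), this converges in $L^2$ to $\mathcal Y_t^P(s,V_s)$. Consequently,
$$\mathcal Y_t^P(s,V_s)\le S_t,\qquad\mathbb E^P[\mathcal Y_t^P(s,V_s)|\mathcal F_t]\le V_t,\qquad\mathbb E^P\mathcal Y_t^P(s,V_s)\ge\mathbb E^PV_s-\varepsilon(t,s). \tag{10}$$
The first two inequalities also hold for $s=\infty$, with $V_\infty=\xi$.

For a finite set $\pi\subset\mathcal T$, let $\pi(t)$ be the first point of $\pi\cup\{\infty\}$ strictly after $t$. Define
$$Y_t^\pi=\mathcal Y_t^P(\pi(t),V_{\pi(t)}),\qquad Y^\pi_\infty=\xi .$$
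At $s\in\pi$ we have $Y^\pi_{s-}=V_s$. Split the jump there as $\Delta M_s-\Delta K_s$, where
$$\Delta M_s=Y_s^\pi-\mathbb E^P[Y_s^\pi|\mathcal F_s],\qquad\Delta K_s=V_s-\mathbb E^P[Y_s^\pi|\mathcal F_s].$$
By (10), $\Delta K_s\ge0$. It is $\mathcal F_{s-}$-measurable up to null sets. The martingale jump belongs to the orthogonal part $N$, because $\Delta X_s=0$. Since $V_s=\xi$ on $\{T\le s\}$, the process $Y^\pi$ equals $\xi$ from $T$ on. So $Y^\pi$ is the first component of a $P$-supersolution.

If $\pi\subset\pi'$, then $Y^\pi\le Y^{\pi'}$. Indeed, inside each interval of $\pi$ the process $Y^\pi$ has no increasing part. The two processes have the same left limit at the right endpoint, or the same terminal value on the last interval. So (6) and dominated convergence apply.

**Step 3: the limit.** Take increasing grids $\pi_n$ with dense union. Put $Y^n=Y^{\pi_n}$ and $Y=\sup_nY^n$. By (10), $Y_t\le S_t$. By (9) and (10), $\mathbb E^PY_t\ge\mathbb E^PS_t$. So $Y_t=S_t$ a.s. for each $t$.

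Right-continuity of $Y^n$ gives
$$\mathcal Y^P\le Y^n\le(\zeta_0/\hat e)^{1/2}\quad\text{on }[0,\infty).$$
By (I4), the drivers $g^n$ of the $Y^n$ are bounded in $L^2(e\,dA\,dP)$. As in Peng's monotone limit argument [16], let $\bar g$ be a weak limit point.

For stopping times $\sigma\le\tau$ we have $\mathbb E^P[Y^n_\sigma-Y^n_\tau-\int_\sigma^\tau g^ndA]\ge0$. Passing to the limit shows that $Y+\int\bar g\,dA$ is an optional strong supermartingale of class (D). Hence $Y$ has left and right limits, and $Y_{t+}\le Y_t$ for all $t$, a.s. [15, Appendix I]. As a supremum of right-continuous paths, $Y$ also satisfies $Y_{t+}\ge Y_t$. So $Y$ is càdlàg.

**Step 4: the decomposition.** We use the reflected BSDE argument of [5, Remark 4.9] and [1]. Let $(R,M,K)$ be given by (I2) with obstacle $Y$, and let $g$ be its driver. Fix $t<\infty$ and $\epsilon\in(0,1)$, and put
$$\tau=\inf\{s\ge t:R_s\le Y_s+\epsilon e_s^{-1/2}\}.$$
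Since $e_\infty<\infty$, we have $R_->Y_-$ on $(t,\tau]$. So $dK=0$ there, and $R_t=\mathbb E_t^P[R_\tau+\int_t^\tau g\,dA]$. Using $\int_t^\infty e^{-1}dA\le1/(\beta e_t)$, we get
$$e_t^{1/2}|R_t|\le\mathbb E_t^P\Big[1+\sup e^{1/2}|Y|+\Big(\beta^{-1}\int_0^\infty e\,g^2dA\Big)^{1/2}\Big].$$
By Doob's inequality, $R$ has the integrability required in (1).

Now apply (6) to $Y^n-R$ on $(t,\tau]$ and let $n\to\infty$. This gives
$$\mathbb E^P[e_t(R_t-Y_t)^2]\le\mathbb E^P[e_\tau(R_\tau-Y_\tau)^2]\le\epsilon^2 .$$
Therefore $Y=R$, and $Y$ is the first component of a $P$-supersolution.

**Step 5: one process for all laws.** For $t\in\mathbb D$ put $\tilde Y_t=\liminf_nV_{t+2^{-n}}$. This does not depend on $P$. By (9) and Step 3, outside a polar set, $\tilde Y$ is the restriction to $\mathbb D$ of a càdlàg path on $[0,\infty]$ that equals $\xi$ from $T$ on. Let $\hat Y$ be that path, and put $\hat Y=\xi1_{[T,\infty]}$ on the polar set.

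Then $\hat Y$ is $\mathbb G_+$-adapted and satisfies (E). The stated bound follows from (7) and Step 1. Step 4 and (I5) complete $\hat Y$ to a candidate. For uniqueness, (E) determines $Y$, and Lemma 4(a) determines the other components. ∎

## 5. Proof of Theorem 1(b)

### A dominating supermartingale

**Lemma 7.** *Let $\zeta\ge0$ be $\mathcal G_\infty$-measurable with $\sup_P\mathbb E^P\zeta<\infty$. For each $P\in\mathfrak P$ there is a $P$-supermartingale $(W_t^P)_{t<\infty}$ with $W_t^P\ge\mathbb E_t^P\zeta$, such that $W_t^Q=W_t^P$ whenever $Q\in\mathfrak P_{t+}(P)$.*

No path regularity of $W^P$ is claimed or needed.

*Proof.* Let $\overline{\mathfrak P}$ be the closure of $\mathfrak P$ in total variation norm. Each of its elements is absolutely continuous with respect to a countable mixture of laws in $\mathfrak P$, and so vanishes on polar sets. By truncation, the supremum of the expectations of $\zeta$ over $\overline{\mathfrak P}$ equals the supremum over $\mathfrak P$.

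We claim the following. If $Q_1,Q_2\in\overline{\mathfrak P}$ agree on $\mathcal F_{t+}$ and $B\in\mathcal F_{t+}$, then $1_BQ_1+1_{B^c}Q_2\in\overline{\mathfrak P}$.

By reverse martingale convergence, $\|Q_1-Q_2\|_{\mathcal F_s}\to0$ as $s\downarrow t$. Given $\epsilon>0$, choose $s>t$ and $P_i\in\mathfrak P$ with $\|P_i-Q_i\|\le\epsilon$ and $\|P_1-P_2\|_{\mathcal F_s}\le3\epsilon$. Let $p_i$ be the density of $P_i$ with respect to $P_1+P_2$ on $\mathcal F_s$, and put $B'=B\cap\{0<p_2\le2p_1\}$. By Lemma 4(c),
$$P'=1_{B'}(p_2/p_1)P_1+1_{(B')^c}P_2\in\mathfrak P .$$
On $B\setminus B'$ we have $p_1+p_2\le3|p_1-p_2|$. It follows that
$$\|P'-1_BP_1-1_{B^c}P_2\|\le3\|P_1-P_2\|_{\mathcal F_s}\le9\epsilon ,$$
which proves the claim.

Now define
$$W_t^P=\operatorname{ess\,sup}\{\mathbb E^Q[\zeta|\mathcal F_{t+}]:\ Q\in\overline{\mathfrak P},\ Q=P\text{ on }\mathcal F_{t+}\}.$$
By the claim, this family is directed upwards. So $W_u^P$ is the increasing limit of $\mathbb E^{Q_n}[\zeta|\mathcal F_{u+}]$ for some laws $Q_n\in\overline{\mathfrak P}$ equal to $P$ on $\mathcal F_{u+}$. In particular it is integrable. For $t\le u$,
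$$\mathbb E_t^PW_u^P=\lim_n\mathbb E^{Q_n}[\zeta|\mathcal F_{t+}]\le W_t^P .$$
The other two properties are immediate from the definition. ∎

We put $W_\infty^P=0$. For a stopping time $\vartheta$, we write $\vartheta_n\downarrow\vartheta$ for stopping times taking finitely many values, possibly including $\infty$.

### (M) implies (E)

Let a candidate satisfy (M). By (6), $Y\ge\mathcal Y^Q$ under every $Q$. Hence $D:=Y-\hat Y\ge0$, and $D_\infty=0$. Apply Lemma 7 to $\zeta=\sup eD^2$. Then the statement
$$e_tD_t^2\le\ell\,W_t^P\quad P\text{-a.s., for all }t\text{ and }P, \tag{11}$$
holds with $\ell=1$. We show that (11) for $\ell$ implies (11) for $\frac45\ell$.

Fix $t$, $P$ and $Q\in\mathfrak P_{t+}(P)$. Apply Lemma 6 under $Q$ to $\hat Y-Y$ on $(t,\infty]$, and let $\vartheta$ be the associated exit time. On $(t,\vartheta]$ we have $\gamma\le c\,w^{t,Q}$. So (5) gives
$$D_t\le\mathbb E_t^Q[\Gamma_\vartheta D_\vartheta]+c\,\mathbb E_t^Q\int_t^\infty w^{t,Q}dK^Q .$$

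By (11) and optional sampling, $\mathbb E_t^Q[e_{\vartheta_n}D_{\vartheta_n}^2]\le\ell W_t^Q=\ell W_t^P$. By Fatou's lemma the same bound holds at $\vartheta$. Since $D_\infty=0$, Cauchy–Schwarz, (3) and (4) give
$$\mathbb E_t^Q[\Gamma_\vartheta D_\vartheta]\le\big(\tfrac45\ell\,W_t^P/e_t\big)^{1/2}.$$
This bound does not depend on $Q$. Taking the essential infimum over $Q$ and using (M) proves (11) with $\frac45\ell$. Iterating gives $D=0$.

### (E) implies (M)

Put $\tilde K^P=\int_0^\cdot\mathcal E(A)_-\,d\hat K^P$ and
$$m_t^P=\operatorname*{ess\,inf}_{Q\in\mathfrak P_{t+}(P)}\mathbb E_t^Q[\tilde K^Q_\infty-\tilde K_t^Q],\qquad m^P_\infty=0 .$$
Every admissible weight is at most $\mathcal E(A)_-$, so it suffices to prove $m^P_t=0$.

**Step 1: an a priori bound.** The data $-\xi$ and $-f(-y,-\mathrm y,-z,-u)$ also satisfy (A2)–(A4). Let $\check Y$ be the process that Theorem 1(a) gives for them. Then $-\check Y\le\mathcal Y^P\le\hat Y$ under every $P$. Apply Lemma 7 to $\zeta=\sup e(\hat Y+\check Y)^2$.

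For a stopping time $\sigma$, apply Lemma 6 to $\hat Y-\mathcal Y^P\ge0$ on $(\sigma,\infty]$, with exit time $\vartheta$. Since $\gamma\ge1/c$ and $A-A_\sigma\le14$ on $(\sigma,\vartheta]$,
$$\mathbb E^P_\sigma[\tilde K^P_\vartheta-\tilde K^P_\sigma]\ \le\ c\,\mathcal E(A)_\sigma(\hat Y_\sigma-\mathcal Y_\sigma^P)\ \le\ c\,(J_\sigma\zeta)^{1/2}1_{\{\sigma<\infty\}}. \tag{12}$$
The last inequality uses (3).

Let $\sigma_0=t$, and let $\sigma_{k+1}$ be the exit time started at $\sigma_k$. By (4),
$$\mathbb E_t^P[J_{\sigma_k}1_{\{\sigma_k<\infty\}}]\le(4/5)^kJ_t .$$
These bounds are summable and $J\ge J_\infty>0$. So almost surely $\sigma_k=\infty$ for large $k$. Summing (12) and using Cauchy–Schwarz gives
$$m_t^P\le\mathbb E_t^P[\tilde K^P_\infty-\tilde K^P_t]\le c\,(J_tW_t^P)^{1/2}. \tag{13}$$
In particular, $\tilde K_\infty^P$ is $P$-integrable.

**Step 2: $m^P+\tilde K^P$ is a $P$-submartingale on $[0,\infty]$.** The inequality between $t$ and $\infty$ holds by definition. Let $t<u<\infty$. Take $P_0=P$, laws $P_1,\dots,P_k\in\mathfrak P_{u+}(P)$, and a partition $B_1,\dots,B_k\in\mathcal F_{u+}$.

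Let $s$ decrease strictly to $u$ along times at which $\Delta A_s=\Delta\hat Y_s=0$ a.s. under every $P_i$. Let $p_i^s$ be the density of $P_i$ with respect to $\sum_jP_j$ on $\mathcal F_s$. By reverse martingale convergence, $p_i^s\to1/(k+1)$ a.e. For $i\ge1$ put
$$B_i^s=B_i\cap\{0<p_0^s\le2p_i^s\},\qquad h_i^s=1_{B_i^s}\,p_0^s/p_i^s .$$
Let $B_0^s$ be the complement of their union, and put $h_0^s=1_{B_0^s}$. Then $h_0^s\to0$ and $h_i^s\to1_{B_i}$, boundedly.

By Lemma 4(c), $Q^s=\sum_{i\ge0}h_i^sP_i$ belongs to $\mathfrak P_s(P)$. By Lemma 4, $d\hat K^{Q^s}$ equals $d\hat K^P$ on $(0,s)$ and equals $d\hat K^{P_i}$ on $B_i^s\times(s,\infty]$. At time $s$ we have $\Delta A_s=\Delta\hat Y_s=0$, $Q^s$-a.s. So the predictable jump $\Delta\hat K_s^{Q^s}$ equals a martingale jump, and therefore vanishes. For $F\in\mathcal F_{t+}$ we obtain
$$\mathbb E^P[1_Fm_t^P]\le\mathbb E^P[1_F(\tilde K^P_{s-}-\tilde K_t^P)]+\sum_{i=0}^k\mathbb E^{P_i}[1_Fh_i^s(\tilde K_\infty^{P_i}-\tilde K_s^{P_i})].$$
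Letting $s\downarrow u$, dominated convergence gives
$$\mathbb E^P[1_Fm_t^P]\le\mathbb E^P\Big[1_F\Big(\tilde K_u^P-\tilde K_t^P+\sum_{i=1}^k1_{B_i}\mathbb E_u^{P_i}[\tilde K_\infty^{P_i}-\tilde K_u^{P_i}]\Big)\Big].$$
Choose the $B_i$ so that the sum is the minimum of the $k$ conditional expectations. Then let $k\to\infty$ along a sequence $(P_i)$ that realises the essential infimum $m_u^P$. This proves the submartingale inequality.

**Step 3: contraction.** Suppose that $m_t^P\le(\ell J_tW_t^P)^{1/2}$ for all $t$ and $P$. By (13), this holds for some $\ell$.

Fix $Q\in\mathfrak P_{t+}(P)$, so that $m_t^Q=m_t^P$. Let $\vartheta$ be the exit time in (12) under $Q$, with $\sigma=t$. By Step 2,
$$m_t^P\le\mathbb E_t^Q[\tilde K^Q_{\vartheta_n}-\tilde K_t^Q]+\mathbb E_t^Q[m^Q_{\vartheta_n}].$$
Since $J$ is nonincreasing, Cauchy–Schwarz, (4) and optional sampling give
$$\mathbb E_t^Q[m^Q_{\vartheta_n}]\le\Big(\ell\,\mathbb E_t^Q[J_\vartheta1_{\{\vartheta<\infty\}}]\ \mathbb E_t^Q[W^Q_{\vartheta_n}]\Big)^{1/2}\le\big(\tfrac45\ell J_tW_t^P\big)^{1/2}.$$
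Let $n\to\infty$ and use (12):
$$m_t^P\le c\,\mathcal E(A)_t(\hat Y_t-\mathcal Y_t^Q)+\big(\tfrac45\ell J_tW_t^P\big)^{1/2}.$$
By (E), the first term has essential infimum zero over $Q$. So $\ell$ may be replaced by $\frac45\ell$. Iterating gives $m^P_t=0$. This completes the proof of Theorem 1. ∎

## 6. Aggregation

In this section $C$ is continuous, so $X$ is quasi-left-continuous under every $P$. Define the path
$$\omega^{t,x}=\omega1_{[0,t)}+(\omega_{t-}+x)1_{[t,\infty)} .$$
This is the vertical perturbation of Dupire's functional calculus; see [13] for its use in quasi-sure decompositions. The map $(\omega,t,x)\mapsto(\omega^{t,x},t)$ is $\widetilde{\mathcal P}$-measurable.

For every finite $\mathbb F$-stopping time $\tau$,
$$\hat U_\tau^P(\Delta X_\tau)=\mathbb E^P[\hat Y_\tau|\mathcal F_\tau]-\hat Y_{\tau-}\quad P\text{-a.s. on }\{\Delta X_\tau\ne0\}. \tag{14}$$

To prove this, note that on that event the predictable process $\hat K^P$ does not jump. So $\Delta\hat Y_\tau=\hat U_\tau^P(\Delta X_\tau)+\Delta\hat N_\tau^P$. Let $\eta$ be bounded and $\mathcal F_\tau$-measurable. The function $(\eta1_{\{\tau=t\}})(\omega^{t,x})$ is $\widetilde{\mathcal P}$-measurable. By Galmarino's test, it equals $\eta(\omega)1_{\{\tau(\omega)=t\}}$ at $x=\Delta\omega_t$. Orthogonality of $\hat N^P$ to $\mu$ then gives $\mathbb E^P[\eta\,\Delta\hat N^P_\tau1_{\{\Delta X_\tau\ne0\}}]=0$, which is (14).

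The variable $\hat Y_\tau$ can depend on the path just after $\tau$, so the right side of (14) can depend on $P$. A related effect at deterministic times appears in [12, Example 4.6].

### Proof of Theorem 2

Take $d=1$, $C_t=t$, $T=1$, $f=0$, $\alpha=1$ and $\xi=1_{\{X_1\le1\}}$. Use a truncation function that vanishes at $1$. Let $\mathfrak P(s,\omega)$ be the set of all laws with differential characteristics in $[0,1]\times\{0\}\times\{\delta_1\}$. Under these laws, $X=\mathsf N+\int b\,dt$, where $\mathsf N$ is a standard Poisson process and $0\le b\le1$.

Condition (A1) holds by [10, Theorem 2.1]. The remaining hypotheses, ours and those of [1, Theorem 3.5], hold with $\Phi=0$ and $\hat\beta$ large.

Zero drift is optimal. So for $s\le1$ we have $V_s=v(s,X_s)$, where
$$v(s,x)=\operatorname{Prob}[\mathsf N_{1-s}\le1-x].$$
By (9), $\hat Y_t=\lim_{s\downarrow t}v(s,X_s)$ for $t<1$.

Let $\tau$ be the first jump time. Let $P_0$ be the law of $\mathsf N$, and let $P_1$ be the law of $\mathsf N_t+(t-\tau)^+$. Both belong to $\mathfrak P$, and they agree on $\mathcal F_\tau$.

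On $\{\tau<1\}$ we have $\hat Y_{\tau-}=v(\tau,0)$ under both laws. Under $P_0$, $\hat Y_\tau=\exp(\tau-1)$. Under $P_1$, the process exceeds $1$ immediately after $\tau$, so $\hat Y_\tau=0$. By (14), on $\{\tau<1\}$,
$$\hat U_\tau^{P_0}(1)=\exp(\tau-1)-v(\tau,0),\qquad\hat U_\tau^{P_1}(1)=-v(\tau,0).$$

Suppose $U$ were a common version, in either measurability class. Then $U_\tau(1)$ would equal an $\mathcal F_\tau$-measurable variable $(P_0+P_1)$-a.e. Since the two laws agree on $\mathcal F_\tau$, this variable would take both displayed values a.s. on $\{\tau<1\}$. That event has positive probability, a contradiction. ∎

### Proof of Theorem 3

**Step 1: definition of $U$.** With $\tilde Y$ from Section 4, put
$$\bar Y_t=\liminf_n\tilde Y_{2^{-n}(\lfloor2^nt\rfloor+1)},\qquad\bar Y_t^{\,\mathrm l}=\liminf_n\tilde Y_{2^{-n}(\lceil2^nt\rceil-1)}\quad(t>0\text{ in the second}).$$
Both are jointly upper semianalytic. They equal $\hat Y$ and $\hat Y_-$ quasi-surely, and $\bar Y_t^{\,\mathrm l}$ depends only on the path on $[0,t)$. Writing $\otimes_t$ for concatenation, define
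$$Y_t^\sharp(\omega)=\sup_{Q\in\mathfrak P(t,\omega)}\mathbb E^Q[\bar Y_t(\omega\otimes_t\cdot)],\qquad U_t(\omega,x)=(Y_t^\sharp-\bar Y_t^{\,\mathrm l})(\omega^{t,x}).$$
We set $U=0$ if $t=0$, if $x=0$, or if either term is infinite.

We apply [9, Theorem 2.3], which also holds on the Skorokhod space (see [10, 11]). For each finite $\mathbb F$-stopping time $\tau$, it shows that $Y_\tau^\sharp$ is upper semianalytic and
$$Y_\tau^\sharp=\operatorname*{ess\,sup}_{Q\in\mathfrak P_\tau(P)}\mathbb E^Q[\hat Y_\tau|\mathcal F_\tau]\quad P\text{-a.s.} \tag{15}$$
By pasting at $\tau$, this family is directed upwards. So $\mathbb E^P[(Y_\tau^\sharp)^2]\le c\phi$.

The jump times of $X$ are covered by the graphs of the $\mathbb F$-stopping times
$$\tau=s'\wedge\inf\{t>s:|\Delta X_t|>\epsilon\},\qquad 0\le s<s'\text{ and }\epsilon>0\text{ rational}. \tag{16}$$
It follows that $Y^\sharp1_{\{\Delta X\ne0\}}$ is universally measurable, and hence that $U$ is $\widetilde{\mathcal P}^*$-measurable.

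Fix $P$, and let $H$ be a $\widetilde{\mathcal P}$-measurable version of $U-\hat U^P$ with $H(0)=0$. By (14) and (15), for every finite $\mathbb F$-stopping time $\tau$,
$$H_\tau(\Delta X_\tau)=\big(Y_\tau^\sharp-\mathbb E^P[\hat Y_\tau|\mathcal F_\tau]\big)1_{\{\Delta X_\tau\ne0\}}\ge0,\qquad\mathbb E^P[H_\tau(\Delta X_\tau)^2]\le c\phi. \tag{17}$$
So we may take $H\ge0$.

**Step 2: a lower bound on $d\hat K^P$.** Write $\kappa(h)=\int h\,d\kappa^P$ and
$$\Psi(h)=f^P(\hat Y,\hat Y_-,\hat Z,\hat U^P+h)-f^P(\hat Y,\hat Y_-,\hat Z,\hat U^P)+\kappa(h).$$
We claim that, for rational $\epsilon>0$,
$$\Psi(H1_{\{|x|>\epsilon\}})\,dC\le d\hat K^P. \tag{18}$$
For fixed $\epsilon$, the predictable sets $I=(s,\tau]\cap(s,s')$, with $\tau$ as in (16), cover $(0,\infty)$. So it suffices to prove (18) on one such $I$.

Let $Q\in\mathfrak P_\tau(P)$. The characteristics and generators under $P$ and $Q$ agree on $[0,\tau]$. Choose $\mathbb F$-predictable versions of all predictable objects; when stopped at $\tau$, they are $\mathcal F_\tau$-measurable. Put
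$$\eta=\mathbb E^Q[\hat Y_\tau|\mathcal F_\tau]-\mathbb E^P[\hat Y_\tau|\mathcal F_\tau],\qquad h=(\hat U^Q-\hat U^P)1_I .$$
By (14), $h$ vanishes at jumps strictly before $\tau$, and $h_\tau(\Delta X_\tau)=\eta$ on $\{\tau<s'\}$.

Let $B^Q=\int f^Q(\hat Y,\hat Y_-,\hat Z,\hat U^Q)\,dC+\hat K^Q$, and define $B^P$ in the same way. These processes are predictable, and $\hat Y+B^Q$ is a $Q$-martingale. Take $s\le t<t'<s'$ and $F\in\mathcal F_t$ with $F\subset\{t<\tau\}$. Values of $\hat Y$ strictly before $\tau$ are $\mathcal F_\tau$-measurable up to $(P+Q)$-null sets. Hence
$$\begin{aligned}\mathbb E^P\Big[1_F\int_t^{t'\wedge\tau}d(B^P-B^Q)\Big]&=(\mathbb E^Q-\mathbb E^P)\big[1_F(\hat Y_{t'\wedge\tau}-\hat Y_t)\big]\\&=\mathbb E^P[1_F\,\eta\,1_{\{\tau\le t'\}}]=\mathbb E^P\Big[1_F\int_t^{t'}\kappa(h)\,dC\Big].\end{aligned}$$
A predictable process of integrable variation is determined by such expectations. So $dB^P-dB^Q=\kappa(h)\,dC$ on $I$. Equivalently,
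$$d\hat K^P-\Psi(h)\,dC=d\hat K^Q\ge0\quad\text{on }I .$$
Now let $Q$ run through a sequence along which the conditional expectations in (15) increase to $Y^\sharp_\tau$. Then $h\to H1_{\{|x|>\epsilon\}}1_I$ in both $L^1$ and $L^2$ of $P\otimes\nu^P$. The Lipschitz property of $f$ gives (18).

**Step 3: integrability and (a).** Since $C$ is continuous, the condition $\Delta L^\mu\ge-1$ in (A4) means $\rho\ge-1$ a.e. So $\Psi$ is nondecreasing in $h$. Put $h_\epsilon=(H\wedge1)1_{\{|x|>\epsilon\}}$. Since $h_\epsilon^2\le h_\epsilon$,
$$\Psi(H1_{\{|x|>\epsilon\}})\ge\Psi(h_\epsilon)\ge\kappa(h_\epsilon)-\alpha1_{[0,T]}\,\kappa(h_\epsilon)^{1/2}\ge\tfrac12\kappa(h_\epsilon)-\tfrac12\alpha^21_{[0,T]} .$$
By (18) and monotone convergence,
$$(H\wedge1)*\nu_\infty^P\le2\hat K^P_\infty+A_\infty<\infty .$$

In particular, almost surely only finitely many jumps have $H(\Delta X)>1$. Let $\sigma_j$ be the time of the $j$-th such jump, so that $\sigma_j=\infty$ for large $j$. The successive times at which both $H(\Delta X)>1$ and $|\Delta X|>\epsilon$ are $\mathbb F$-stopping times. Apply (17) to the first $j$ of them, truncated at $n$. Letting $n\to\infty$ and then $\epsilon\downarrow0$ gives
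$$\mathbb E^P[(H^21_{\{H>1\}})*\nu^P_{\sigma_j}]=\mathbb E^P[(H^21_{\{H>1\}})*\mu_{\sigma_j}]\le jc\phi .$$
Therefore $(H+H^2)*\nu_\infty^P<\infty$ a.s., and so $U^2*\nu^P_\infty<\infty$ a.s.

We may now let $\epsilon\downarrow0$ in (18), which gives $\Psi(H)\,dC\le d\hat K^P$. Thus
$$\bar K^P=\hat K^P-\int_0^\cdot\Psi(H)\,dC+H*\mu$$
is adapted, càdlàg and nondecreasing. Substituting $U=\hat U^P+H$ and $H*\tilde\mu=H*\mu-H*\nu^P$ into (1) gives (2).

**Step 4: (b) and (c).** Let $U'$ be as in (b), and let $Q\in\mathfrak P_\tau(P)$. The proof of (14), applied to the equation for $U'$ under $Q$, gives
$$U'_\tau(\Delta X_\tau)\ge\mathbb E^Q[\hat Y_\tau|\mathcal F_\tau]-\hat Y_{\tau-}\quad Q\text{-a.s. on }\{\Delta X_\tau\ne0\}.$$
Both sides are $\mathcal F_\tau$-measurable up to $(P+Q)$-null sets, so the inequality also holds $P$-a.s. By (15), $U'_\tau(\Delta X_\tau)\ge U_\tau(\Delta X_\tau)$ on that event. Using the times (16) proves (b).

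For (c), a common version $U'$ satisfies $U'=\hat U^P\le U\le U'$ a.e. under every $P$, by (17) and (b). So a common version exists exactly when $U=\hat U^P$ a.e. for every $P$. By (14) and (15), this is equivalent to the stated condition. ∎
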